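\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Om}{\Omega_\infty}
\newcommand{\Ga}{\Gamma_\infty}

\begin{document}
\title{Degenerate diffusion with a drift potential: sharp asymptotics and eventual regularity of the free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract: } We determine the exact rate and the leading profile with which the free boundary of the porous medium equation with a confining $C^2$ potential approaches equilibrium. The potential need not be convex, and the initial data are only continuous and compactly supported. For smooth potentials the free boundary is smooth after a finite time. The support eventually becomes convex for uniformly convex $C^{2,\alpha}$ potentials, but not for all smooth convex potentials. This answers a question of Kim and Lei.}
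\end{quote}

\section{Introduction}

Let $m>1$, and let $\Phi\in C^2(\R^n)$ satisfy $\Phi(x)\to\infty$ as $|x|\to\infty$. We are interested in the large time behavior of
\begin{equation}\label{density}
\rho_t=\Delta(\rho^m)+\nabla\cdot(\rho\nabla\Phi),
\end{equation}
with continuous, compactly supported initial data $\rho_0\ge0$, $\rho_0\not\equiv0$. Put $\gamma=m-1$ and $\sigma=1/\gamma$. The pressure $u=\frac m{m-1}\rho^{m-1}$ solves
$$
u_t=\gamma u\,\Delta(u+\Phi)+\nabla u\cdot\nabla(u+\Phi).\leqno\mbox{(PME--D)}
$$
We write $\Omega_t=\{u(\cdot,t)>0\}$ and $\Gamma_t=\partial\Omega_t$. The equilibrium with the same mass as $u_0=u(\cdot,0)$ is
$$
u_\infty=p_+,\qquad p:=C_0-\Phi,\qquad\text{where}\quad\int p_+^\sigma=\int u_0^\sigma .
$$
We set $\Om=\{p>0\}$ and $\Ga=\partial\Om$. Our standing assumption is
$$
\nabla\Phi\neq0\quad\text{on }\{\Phi\ge C_0\}.\leqno\mbox{(A)}
$$

Uniform convergence of $u$ to a stationary state goes back to Bertsch and Hilhorst \cite{BH}. For uniformly convex $\Phi$, exponential convergence in $L^1$ is proved in \cite{CJMTU}; see also \cite{O}. Kim and Lei \cite{KL} identified the weak solution with the unique viscosity solution. They showed that $\Gamma_t$ converges to $\Ga$ when the only critical point of $\Phi$ is its minimum, and that it does so at some exponential rate when $\Phi$ is uniformly convex. They also asked whether the interface becomes convex in finite time for general convex potentials.

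Much more is known for quadratic $\Phi$, where \eqref{density} is a rescaling of the equation without drift. Eventual smoothness is due to Koch \cite{Ko} and, without non-degeneracy of the data, to Kienzler, Koch and V\'azquez \cite{KKV}. Eventual concavity is due to Lee and V\'azquez \cite{LV}, and fine asymptotics to Seis \cite{Se1,Se2}. See \cite{LWZ} for recent progress on local regularity without drift. For general drifts, Kim and Zhang \cite{KZ} obtained $C^{1,\alpha}$ free boundaries under conditions that include directional monotonicity, and David and Santambrogio \cite{DaS} obtained weighted gradient bounds for $m$ near $1$. In one dimension, Zhang \cite{Z} proved higher regularity for nonlocal drifts, and Deng \cite{De} used linearization to obtain Wasserstein rates for aggregation--diffusion equations. We know of no earlier result giving the sharp free boundary rate, or eventual smoothness or convexity, for general potentials in several dimensions.

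The rate turns out to be the spectral gap
\begin{equation}\label{gap}
\lambda_1=\inf\left\{\frac{\int_{\Om}p^\sigma|\nabla\varphi|^2}{\sigma\int_{\Om}p^{\sigma-1}\varphi^2}:\ 0\ne\varphi\in C^1(\overline{\Om}),\ \int_{\Om}p^{\sigma-1}\varphi=0\right\}
\end{equation}
of the linearized operator $L\psi=\gamma p\Delta\psi+\nabla p\cdot\nabla\psi$. Below, $d_H$ is the Hausdorff distance.

\begin{mainthm}
Assume (A), and let $u$ be the solution of (PME--D) with initial data $u_0$.
\begin{itemize}
\item[(a)] We have $\lambda_1>0$. There are $K,\kappa>0$ and $\psi\in C^1_c(\R^n)$, with $-L\psi=\lambda_1\psi$ in $\Om$, such that for all large $t$
$$
\big(p+e^{-\lambda_1t}\psi-Ke^{-(\lambda_1+\kappa)t}\big)_+\le u(\cdot,t)\le\big(p+e^{-\lambda_1t}\psi+Ke^{-(\lambda_1+\kappa)t}\big)_+ .
$$
Moreover,
\begin{equation}\label{limit}
\lim_{t\to\infty}e^{\lambda_1t}\,d_H(\Gamma_t,\Ga)=\max_{\Ga}\frac{|\psi|}{|\nabla\Phi|}.
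\end{equation}
\item[(b)] The rate is optimal for every $\Phi$ and $C_0$ satisfying (A). The limit \eqref{limit} is positive whenever $\psi\not\equiv0$ in $\Om$, and this happens for some initial data.
\item[(c)] If $\Phi\in C^{k,\alpha}_{loc}$ with $k\ge1$ and $0<\alpha<1$, then for all large $t$ the hypersurface $\Gamma_t$ is $C^{k,\alpha}$, $\nabla u\ne0$ on $\Gamma_t$, and
$$
\|u(\cdot,t)-p\|_{C^{k,\alpha}(\overline{\Omega_t})}\le K_{k,\alpha}\,e^{-\lambda_1t}.
$$
If $\Phi\in C^\infty$, there is $T$ such that for $t>T$ the free boundary is $C^\infty$ in space and time, and $u$ is $C^\infty$ up to it.
\item[(d)] If $D^2\Phi\ge k_0I$ on $\overline{\Om}$ with $k_0>0$, then $\lambda_1\ge k_0$. If in addition $\Phi\in C^{2,\alpha}_{loc}$, then for all large $t$ the set $\Omega_t$ is strictly convex and $u(\cdot,t)$ is strictly concave in it.
\item[(e)] For every $m>1$ there are a convex $\Phi\in C^\infty(\R^2)$ and initial data such that $\Omega_t$ is non-convex for all large $t$.
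\end{itemize}
\end{mainthm}

\begin{remark}
1. Among confining potentials, (A) holds for all convex ones and for the monotone ones of \cite{KL}, for which no rate was given there. It also allows several wells, provided the equilibrium covers all critical points.

2. For $\Phi=k_0|x|^2/2$ we have $Lx_i=-k_0x_i$, so the bound $\lambda_1\ge k_0$ is attained.

3. Our constants come partly from compactness and are not explicit. We do not decide eventual convexity for uniformly convex potentials that are only $C^2$.
\end{remark}

In Section 2 we prove that flat free boundaries are regular in the presence of a drift potential, with estimates linear in the flatness. Without drift this is the theorem of \cite{KKV}, which needs flatness only backward in time. Our proof uses the compactness method of Savin \cite{Sa} and De Silva \cite{DS}, with polynomial approximations of arbitrary degree in the spirit of \cite{DSS}. The limiting operator is the model operator of Daskalopoulos and Hamilton \cite{DH}. In Section 3 we apply this result near equilibrium and prove the Main Theorem.

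\section{Flat Solutions}

\subsection{Definitions and Basic Properties}

In this section $z=(x,t)$, $x=(x',x_n)$, and $B_r$ is a Euclidean ball in $\R^{n+1}$. The operators $\nabla,\Delta,D^i$ act on $x$, while the norms $C^{k,\alpha}$ refer to $z$. We let $\bP_k$ be the polynomials in $z$ of degree at most $k$, normed by the sum of the absolute values of the coefficients. The potential $\Phi$ is $C^2$, and in this section it may depend on $t$. For $U$ of either sign, set
$$
\cP[U]=U_t-\gamma U\Delta(U+\Phi)-\nabla U\cdot\nabla(U+\Phi).
$$
With $W=U+\Phi$ we have
\begin{equation}\label{expand}
\cP[U+f]=\cP[U]+f_t-\gamma(U+f)\Delta f-(\nabla U+\nabla W+\nabla f)\cdot\nabla f-\gamma f\Delta W.
\end{equation}

\begin{defn}\label{def}
A \emph{solution} is a locally uniform limit $u$ of positive classical solutions of $\cP=0$. Its free boundary is $\Gamma(u)=\partial\{u>0\}$. We say that $u$ is \emph{$\e$-close to $U$} in a set if $(U-\e)_+\le u\le(U+\e)_+$ there.
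\end{defn}

Closeness means that $|u-U|\le\e$ where $u>0$, and $U\le\e$ where $u=0$. In particular $|U|\le\e$ on $\Gamma(u)$. Every solution satisfies, for all test functions $\varphi$,
\begin{equation}\label{weak}
I[u]:=\int u^\sigma(\varphi_t-\nabla\Phi\cdot\nabla\varphi)+\frac{u^{\sigma+1}}{\sigma+1}\Delta\varphi\;dz=0.
\end{equation}
Where $u$ lies between positive constants, the interior theory of \cite{LSU} applies to \eqref{weak} and to the equation $w_t-\gamma u\Delta w-\nabla u\cdot\nabla w=\Phi_t$ for $w=u+\Phi$. Thus $u$ is classical there. If $\nabla\Phi$ and $\Phi_t$ are bounded in $C^{k-1,\alpha}$, then $u$ and $\nabla u$ obey interior bounds in the parabolic H\"older space $\mathcal H^{k-1+\alpha}$.

For $r,a>0$ and an orthogonal matrix $O$, we use the scaling
\begin{equation}\label{scale}
\hat u(x,t)=(ra)^{-1}u(x_0+rOx,\ t_0+rt/a),
\end{equation}
applied also to $\Phi$ and $U$. It multiplies $\cP[U]$ by $a^{-2}$ and preserves solutions. Unless stated otherwise, $a=1$ and $O=I$.

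The following comparison principle is standard. Part (ii) uses approximation by positive supersolutions, as in \cite{BV}.

\begin{lemma}[Comparison]\label{comp}
Let $Q=D\times(t_1,t_2]$ be bounded, with parabolic boundary $\partial_pQ$. Let $u$ be a solution whose approximations converge uniformly on $\overline Q$, and let $U\in C^{2,1}(\overline Q)$.
\begin{itemize}
\item[(i)] If $\cP[U]<0$ on $\overline Q\cap\{U\ge0\}$ and $U\le u$ on $\partial_pQ$, then $U\le u$ in $Q$.
\item[(ii)] If $\cP[U]>0$ on $\overline Q\cap\{U\ge0\}$ and $u\le U_+$ on $\partial_pQ$, then $u\le U_+$ in $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
1. The strict inequalities persist when a small constant is added to $U$. For (i), take a positive classical solution $v$ with $|v-u|<\delta$. A first contact of $U-\delta$ with $v$ would occur at a positive value, and would give $0=\cP[v]\le\cP[U-\delta]<0$. Hence $U-\delta<v$, and we let $\delta\to0$.

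2. For (ii), write $U$ for $U+\delta$. By compactness, $\cP[U]\ge c$ on $\{U\ge-c\}$ for some $c>0$. Let $g'=1-g^{-\sigma}$ with $g(0)=2$. Then $g>1$ and $\gamma gg''=g'(1-g')$. Also $g'\to0$ exponentially at $-\infty$, and $g'\to1$ at $+\infty$. Put $\eta=\eta_0e^{K(t-t_1)}$ and $V=\eta g(U/\eta)>0$. A computation gives
$$
\cP[V]=g'\cP[U]-\gamma g'(V-U)\Delta U+(K-\gamma\Delta\Phi)(V-g'U).
$$
Where $U\le0$ we have $V-g'U\ge\eta$ and $\cP[U]\ge-C|U|$, so the first two terms are at least $-C\eta$. Thus $\cP[V]>0$ there for a large $K$ independent of $\eta_0$. Where $U\ge0$ the first term is at least $cg'(0)$, and the others tend to zero uniformly as $\eta_0\to0$.

So $\cP[V]>0$ for small $\eta_0$. Since $V\to U_+$ uniformly and we added $\delta$, also $u<V$ on $\partial_pQ$. At a first contact point $u$ would be positive, hence classical, which is impossible. Now let $\eta_0\to0$ and $\delta\to0$.
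\end{proof}

\subsection{The Linearized Equation}

Linearizing at $U=x_n$, $\Phi=-x_n$ gives
$$
\cL h=h_t-\gamma x_n\Delta h-\partial_nh .
$$
We will use the following barrier twice, with $A=2+2\gamma(n-1)$ and $0<\ell<1$:
\begin{equation}\label{barrier}
b_\ell(x,t)=|x'|^2-t+A(\ell-x_n),\qquad\cL b_\ell\ge1\ \text{ for }x_n\le1 .
\end{equation}
Let $B_r^+=B_r\cap\{x_n>0\}$. Estimates of the next type appear in \cite{DH,Ko}. We need a version for very weak solutions.

\begin{lemma}\label{linear}
Suppose that $|h|\le1$ in $B_1^+$ and
\begin{equation}\label{veryweak}
\int_{B_1^+}x_n^{\sigma-1}h\,(\varphi_t+\gamma x_n\Delta\varphi+\partial_n\varphi)\,dz=0\qquad\text{for all }\varphi\in C_c^\infty(B_1).
\end{equation}
Then $h$ is smooth up to $\{x_n=0\}$, $\cL h=0$, and $\|h\|_{C^j(B_{3/4}^+)}\le C(n,m,j)$ for all $j$.
\end{lemma}

\begin{proof}
1. In $B_1^+$ the function $h$ is smooth and $\cL h=0$. Call derivatives in $(x',t)$ tangential. After mollifying in $(x',t)$ and shrinking the ball slightly, we may assume that all tangential derivatives are bounded. It suffices to prove estimates independent of the mollification.

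With $F=h_t-\gamma x_n\Delta_{x'}h$, the equation reads $\gamma\partial_n(x_n^\sigma\partial_nh)=x_n^{\sigma-1}F$. So $x_n^\sigma\partial_nh$ has a limit $c(x',t)$ as $x_n\to0$. Take $\varphi=\phi(x',t)\chi(x_n)$ in \eqref{veryweak}, with $\chi=1$ near $0$. Integration by parts gives $\int c\phi=0$, so $c=0$. Hence
$$
\partial_nh(x',x_n,t)=\sigma\int_0^1s^{\sigma-1}F(x',sx_n,t)\,ds .
$$
By induction on the number of $x_n$-derivatives, all derivatives of $h$ are controlled by tangential ones. In particular $h$ is smooth up to $\{x_n=0\}$.

2. Let $g$ be a smooth solution of $\cL g=0$ on the closure of $\Sigma=\{|x'|<1,\ 0<x_n<\ell,\ -1<t<0\}$. Then
\begin{equation}\label{slab}
|g(0,x_n,0)|\le\sup_{\overline\Sigma\cap\{x_n=\ell\}}|g|+A\ell\sup_\Sigma|g|\qquad\text{for }0\le x_n\le\ell.
\end{equation}
This is the maximum principle for $\pm g-b_\ell\sup|g|$. Indeed $b_\ell\ge1$ where $|x'|=1$ or $t=-1$. At a maximum point on $\{x_n=0\}$ away from those faces we would have $\partial_t\ge0$ and $\partial_n\le0$, contradicting \eqref{barrier}.

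3. Fix $\ell=1/(4A)$ and $R<1$, and let $g$ be a first tangential derivative of $h$. Let $M=\max_{\overline{B_R^+}}(R-|z|)|g(z)|$ be attained at $z_0$, and put $r=(R-|z_0|)/4$. Then $|g|\le M/(2r)$ in $B_{2r}(z_0)\cap\{x_n\ge0\}$. The equation is invariant under $z\mapsto rz$, so interior estimates give $|g|\le C/r$ in $B_{2r}(z_0)\cap\{x_n\ge\ell r\}$. If $z_0$ lies below this set, we apply \eqref{slab} at scale $r$. In either case
$$
\frac M{4r}=|g(z_0)|\le\frac Cr+\frac M{8r},
$$
so $M\le C$. Tangential derivatives solve the same equation. Iterating therefore bounds all of them, and step 1 completes the proof.
\end{proof}

\subsection{Improvement of Flatness and Regularity}

Call $U\in C^2(B_1)$ \emph{$\delta$-planar} if, with $W=U+\Phi$,
$$
|U-x_n|+|\nabla_z(U-x_n)|+|\nabla W|+|\Delta W|\le\delta\quad\text{in }B_1 .
$$
For such $U$ and $0<\e\le\delta\le1$, formula \eqref{expand} gives
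\begin{equation}\label{linerr}
\big|\cP[U+\e f]-\cP[U]-\e\cL f\big|\le C(\|f\|_{C^2})\,\delta\e .
\end{equation}

\begin{lemma}[Improvement of Flatness]\label{improve}
For each $k\ge1$ there is $C_*=C_*(n,m,k)$ such that for every $\theta\in(0,\frac14]$ the following holds with some $\delta_1>0$. Suppose that $U$ is $\delta_1$-planar and $0<\e\le\delta_1$. Suppose also that in $B_1$ we have $|\cP[U]|\le\delta_1\e$ and a solution $u$ is $\e$-close to $U$. Then there is $q\in\bP_k$, with $\|q\|\le C_*$ and $\cL q=0$, such that $u$ is $C_*\theta^{k+1}\e$-close to $U+\e q$ in $B_\theta$.
\end{lemma}

\begin{proof}
Take $u_j,U_j,\Phi_j,\e_j$ satisfying the hypotheses with constants $\delta_j\to0$. It suffices to obtain the conclusion along a subsequence. Put $h_j=(u_j-U_j)/\e_j$.

1. On a compact subset of $B_1^+$ and for large $j$, we have $|h_j|\le1$ and $u_j\ge c>0$. By \eqref{expand}, $|\partial_th_j-\nabla\cdot(\gamma u_j\nabla h_j)|\le C(1+|\nabla h_j|^2)$ there. By the H\"older estimate for bounded solutions \cite[Ch.~V, \S1]{LSU}, a subsequence converges locally uniformly in $B_1^+$ to some $h$ with $|h|\le1$.

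2. We show that $h$ satisfies \eqref{veryweak}. Let $\nu>0$. Since $\partial_nU_j\ge1/2$, the integral of $\e_j^{-1}|u_j^\nu-(U_j)_+^\nu|$ over $B_1\cap\{|x_n|\le\eta\}$ is, for large $j$, at most
$$
C\int_{-2\eta}^{2\eta}\frac{(s+\e_j)_+^\nu-(s-\e_j)_+^\nu}{\e_j}\,ds\le C\eta^\nu .
$$
On $\{x_n<-\eta\}$ the integrand vanishes for large $j$. Therefore
$$
\e_j^{-1}\big(u_j^\nu-(U_j)_+^\nu\big)\to\nu x_n^{\nu-1}h\,\mathbf 1_{\{x_n>0\}}\quad\text{in }L^1_{loc}(B_1).
$$
Integration by parts gives
$$
I[(U_j)_+]=-\int_{\{U_j>0\}}\sigma U_j^{\sigma-1}\cP[U_j]\varphi=O(\delta_j\e_j).
$$
Subtract this from $I[u_j]=0$ and divide by $\e_j$. Using $\nu=\sigma$, $\nu=\sigma+1$ and $\nabla\Phi_j\to-e_n$, we obtain \eqref{veryweak}. By Lemma \ref{linear} we may extend $h$ to $B_{3/4}$ with $\|h\|_{C^{k+2}}\le C(n,m,k)$.

3. We claim that for every $\eta>0$ and all large $j$, the solution $u_j$ is $\eta\e_j$-close to $U_j+\e_jh$ in $B_{1/2}$. Fix a small $\ell$. On $\{x_n\ge\ell\}$ the claim follows from step 1, and on $\{x_n\le-\ell\}$ all the positive parts involved vanish. For $z_0\in B_{1/2}$ with $|x_{0,n}|<\ell$, let
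$$
Q=\{|x'-x_0'|<\tfrac18,\ |x_n|<\ell,\ t_0-\tfrac18<t\le t_0\},\qquad\zeta=Mb_\ell(x'-x_0',x_n,t-t_0)+\ell,
$$
where $M=64(1+\sup|h|)$. Put $U^\pm=U_j+\e_j(h\pm\zeta)$.

In $\overline Q$ we have $|\cL h|\le C\ell$ and $\cL\zeta\ge M$. So \eqref{linerr} gives $\pm\cP[U^\pm]>0$ for small $\ell$ and large $j$. Next, $U^-\le u_j\le(U^+)_+$ on $\partial_pQ$:
\begin{itemize}
\item[$\circ$] on $x_n=\ell$, because $|h_j-h|\le\ell\le\zeta$;
\item[$\circ$] on $x_n=-\ell$, because $U^-<0=u_j$;
\item[$\circ$] on the remaining faces, because $\zeta\ge1+|h|$.
\end{itemize}
By Lemma \ref{comp} the same ordering holds at $z_0$, where $\zeta\le(2MA+1)\ell$. All choices are uniform in $z_0$, so the claim follows.

4. Let $q$ be the Taylor polynomial of $h$ of degree $k$ at $0$. Since $\cL$ lowers the degree of homogeneous polynomials by one, $\cL q=0$. Also $|h-q|\le C\theta^{k+1}$ in $B_\theta$. Step 3 with $\eta=\theta^{k+1}$ finishes the proof.
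\end{proof}

\begin{thm}[Flatness Implies Regularity]\label{local}
For $k\ge1$ and $0<\alpha<1$ there are $\delta,C>0$, depending only on $n,m,k,\alpha$, with the following property. Let $0<\e\le\delta$. Let $u$ be a solution that is $\e$-close to $-\Phi$ in $B_1$, with $0\in\Gamma(u)$, and suppose that
$$
\|\nabla\Phi+e_n\|_{C^{k-1,\alpha}(B_1)}\le\delta,\qquad\|\Phi_t\|_{C^{k-1,\alpha}(B_1)}\le\delta\e .
$$
\begin{itemize}
\item[(i)] There is $W\in\bP_k$ with $\|W\|\le C\e$ such that, in every $B_r$ with $r\le1$, the solution $u$ is $C\e r^{k+\alpha}$-close to $W-\Phi$ and $|\cP[W-\Phi]|\le C\e r^{k-1+\alpha}$.
\item[(ii)] In $B_{1/8}\cap\{u>0\}$ we have
$$
|\partial_t^jD^i(u+\Phi)|\le C\e\,(1+u^{k+\alpha-i-j})\qquad\text{for }i+2j\le k+1 .
$$
\end{itemize}
\end{thm}

\begin{proof}
1. Choose $\theta$ with $(C_*+1)\theta^{k+1}\le\theta^{k+\alpha}$, and take $\delta_1$ from Lemma \ref{improve}. The map $\cL:\bP_k\to\bP_{k-1}$ is onto. Indeed, write $\cL=\partial_t-L_0$. For a polynomial $f(x)$, the finite sum $\sum_{i\ge0}\frac{j!}{(j+i+1)!}t^{j+i+1}L_0^if$ is mapped to $t^jf$. After decreasing $\delta_1$, we may therefore assume:
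\begin{equation}\label{solve}
R\in\bP_{k-1},\ \ \sup_{B_1}|R|\le2\delta_1\quad\Longrightarrow\quad R=\cL q'\ \text{ for some }q'\in\bP_k,\ \|q'\|\le\theta^{k+1}.
\end{equation}
The number $\delta\ll\delta_1$ is chosen last, and the constants below do not depend on it.

Put $C_1=(C_*+1)/(1-\theta^\alpha)$. Let $W\in\bP_k$ satisfy $\|W\|\le C_1\e$, and let $U=W-\Phi$. Since $|\Phi(0)|\le\e$, we have $\|U-x_n\|_{C^{k,\alpha}}\le C\delta$. Also
$$
\cP[U]-\cL W=-\Phi_t-\gamma(U-x_n)\Delta W-(\nabla U-e_n)\cdot\nabla W .
$$
Consequently
\begin{equation}\label{resid}
\|\cP[U]-\cL W\|_{C^{k-1,\alpha}(B_1)}\le C\delta\e,\qquad\cL W\in\bP_{k-1}.
\end{equation}

2. Let $r_j=\theta^j$ and $\e_j=\e r_j^{k-1+\alpha}$. We construct polynomials
$$
W_0=0,\qquad W_{j+1}(z)=W_j(z)+r_j\e_j\,q_j(z/r_j),\qquad q_j\in\bP_k,\quad\|q_j\|\le C_*+1,
$$
such that $U_j=W_j-\Phi$ satisfies
\begin{equation}\label{induct}
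u\text{ is }r_j\e_j\text{-close to }U_j\quad\text{and}\quad|\cP[U_j]|\le\delta_1\e_j\qquad\text{in }B_{r_j}.
\end{equation}
Note that then $\|W_j\|\le C_1\e$. For $j=0$, \eqref{induct} holds because $\cP[-\Phi]=-\Phi_t$.

Assume \eqref{induct} for $j$, and rescale by \eqref{scale} with $r=r_j$. Since $0\in\Gamma(u)$, we have $|\hat U_j(0)|\le\e_j$, so $\hat U_j$ is $C\delta$-planar. Lemma \ref{improve} provides a polynomial $q$. By \eqref{resid} and Taylor's formula, there is $R\in\bP_{k-1}$ with
$$
|\cP[\hat U_j]-\e_jR|\le C\delta\e_j\quad\text{in }B_1 .
$$
Hence $|R|\le2\delta_1$ in $B_1$. Take $q'$ from \eqref{solve} and put $q_j=q-q'$. Then $\hat u$ is $\theta^{k+\alpha}\e_j$-close to $\hat U_j+\e_jq_j$ in $B_\theta$. Since $\cL q_j=-R$, estimate \eqref{linerr} gives
$$
|\cP[\hat U_j+\e_jq_j]|\le C\delta\e_j\le\delta_1\theta^{k-1+\alpha}\e_j\quad\text{in }B_1 .
$$
Scaling back, we get \eqref{induct} for $j+1$.

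The $W_j$ converge to some $W$, and $(W-W_j)(r_j\,\cdot)$ has norm at most $Cr_j\e_j$. Together with \eqref{induct} and \eqref{linerr}, this proves (i).

3. After halving $\delta$, part (i) applies, by rescaling, in $B_{1/2}(z_0)$ for every $z_0\in\Gamma(u)\cap B_{1/4}$. Let $z_1\in B_{1/8}$ with $u(z_1)>0$. Let $z_0$ be a nearest point of $\Gamma(u)$, and put $r=|z_1-z_0|$. Let $W$ be the polynomial at $z_0$, and $U=W-\Phi$.

In $B_r(z_1)$ we have $u>0$. Hence $|u-U|\le C\e r^{k+\alpha}$ and $|u-(x_n-x_{0,n})|\le C\delta r$ there. It follows that $x_n-x_{0,n}\ge-C\delta r$ in $B_r(z_1)$, and so $r/4\le u\le3r$ in $B_{r/2}(z_1)$. By \eqref{expand}, the function $v=u-U=u+\Phi-W$ solves
$$
v_t-\gamma u\Delta v-(\nabla u+\nabla W)\cdot\nabla v-\gamma v\Delta W=-\cP[U].
$$
By (i) and \eqref{resid}, the right side has $C^{k-1,\alpha}$ norm at most $C\e$, and its derivatives up to order $k-1$ vanish at $z_0$.

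Rescale by $r$ about $z_1$. The equation becomes uniformly parabolic, with coefficients bounded in $\mathcal H^{k-1+\alpha}$. Both $\sup|\hat v|$ and the $\mathcal H^{k-1+\alpha}$ norm of the right side are at most $C\e r^{k-1+\alpha}$. The interior Schauder estimate gives
$$
|\partial_t^jD^iv(z_1)|\le C\e r^{k+\alpha-i-j}\qquad\text{for }i+2j\le k+1 .
$$
Since $\|W\|\le C\e$ and $u(z_1)$ is comparable to $r$, this proves (ii).
\end{proof}

\section{Convergence to Equilibrium}

We return to the setting of the Main Theorem. We use the following results of \cite{BH} on the no-flux problem for \eqref{density} in a ball; see also \cite[\S2.2 and Theorem 3.1]{KL}. For continuous data there is a unique weak solution, and it is continuous. Solutions are ordered like their data and conserve mass. The solutions with data $\rho_0+\eta$ converge to $\rho$ uniformly on bounded time intervals as $\eta\to0$. As $t\to\infty$, the pressure converges uniformly to a function $\bar u$ such that $\bar u+\Phi$ is locally constant on $\{\bar u>0\}$.

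Choose $C_1>C_0$ with $u_0\le(C_1-\Phi)_+$. This bound persists in time. So $\rho$ solves the no-flux problem in a large ball, and we may modify $\Phi$ to be constant near the boundary of that ball. The solutions with data $\rho_0+\eta$ are then at least $\eta e^{-Ct}$, hence classical. Thus $u$ is a solution in the sense of Definition \ref{def}, and Lemma \ref{comp} applies also with $t_1=0$.

By (A), the gradient flow of $\Phi$ retracts $\R^n$ onto $\{\Phi\le c\}$ for each $c\ge C_0$, so $\{\Phi<c\}$ is connected. Each component of $\{\bar u>0\}$ is a component of some $\{\Phi<c\}$, on which $\bar u=c-\Phi$. Conservation of mass rules out that all these levels $c$ are below $C_0$. If one of them is at least $C_0$, it forces $c=C_0$ and excludes other components. Hence $\bar u=u_\infty$.

Let $\omega(t)$ be the least $\e\geq0$ such that $u(\cdot,t)$ is $\e$-close to $p$ in $\R^n$.

\begin{lemma}\label{enter}
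The function $\omega$ is nonincreasing and tends to $0$.
\end{lemma}

\begin{proof}
For monotonicity, apply Lemma \ref{comp} to $p\pm(\omega(t_1)+\delta(t-t_1))$ and let $\delta\to0$.

Fix a small $\eta>0$, and let $D=\{C_0+\eta<\Phi<C_1+1\}$. Consider
$$
U=\theta\big(e^{-N\Phi}-e^{t-T-N(C_1+1)}\big),\qquad T\le t\le T':=T+N(C_1+1-C_0-2\eta).
$$
Where $U\ge0$ and $x\in\overline D$,
$$
\cP[U]\ge\theta e^{-N\Phi}\big(N|\nabla\Phi|^2-1-\gamma|\Delta\Phi|-C_N\theta\big).
$$
By (A), this is positive if we fix $N$ large and then $\theta$ small. The function $U$ has a positive lower bound, independent of $T$, on $\{\Phi=C_0+\eta\}\times[T,T']$ and on $\{\Phi\le C_1\}\times\{T\}$. Since $u\to0$ uniformly on $\overline D$, and $u=0$ on $\{\Phi\ge C_1\}$, we have $u\le U_+$ on the parabolic boundary for large $T$. Lemma \ref{comp} gives $u(\cdot,T')=0$ on $\{\Phi\ge C_0+2\eta\}$. For large $T$ we also have $|u(\cdot,T')-u_\infty|\le\eta$. Hence $\omega(T')\le3\eta$.
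\end{proof}

\subsection{Eventual Regularity}

Put $h=u-p$ on $\{u>0\}$. It solves
\begin{equation}\label{heq}
h_t=\gamma u\Delta h+\nabla u\cdot\nabla h,\qquad\text{that is,}\qquad\sigma u^{\sigma-1}h_t=\nabla\cdot(u^\sigma\nabla h).
\end{equation}
Fix a small $s_0>0$ and a field $X\in C^1_c(\R^n;\R^n)$ equal to $\nabla p/|\nabla p|^2$ on $\{|p|\le2s_0\}$. Let $Y_s$ be its flow. Then $(y,s)\mapsto Y_s(y)$, with $y\in\Ga$ and $|s|\le2s_0$, gives $C^1$ coordinates on $\{|p|\le2s_0\}$ in which $p=s$.

\begin{prop}\label{reg}
Let $\Phi\in C^{k,\alpha}_{loc}$ and $0<\tau\le1$. There are $\e_*,C>0$, depending only on $m,\Phi,C_0,k,\alpha,\tau$, such that the following holds whenever $t\ge\tau$ and $\e:=\omega(t-\tau)\le\e_*$.
\begin{itemize}
\item[(i)] $\|h(\cdot,t)\|_{C^{k,\alpha}(\overline{\Omega_t})}+\sup_{\Omega_t}|h_t|\le C\e$. The hypersurface $\Gamma_t$ is $C^{k,\alpha}$, and $\nabla u\ne0$ on it.
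\item[(ii)] There is a function $S(\cdot,t):\Ga\to[-\e,\e]$ such that, for $|s|\le2s_0$, we have $Y_s(y)\in\Omega_t$ if and only if $s>S(y,t)$. Moreover, $\omega(t)=\sup_{\Omega_t}|h(\cdot,t)|$.
\end{itemize}
\end{prop}

\begin{proof}
1. We may assume $\e>0$. By Lemma \ref{enter}, $u$ is $\e$-close to $p$ from time $t-\tau$ on. If $(x_0,t)\in\Gamma(u)$, then $|p(x_0)|\le\e$, so $a=|\nabla p(x_0)|$ is bounded above and below. Apply \eqref{scale} with this $a$, with $Oe_n=\nabla p(x_0)/a$, and with the potential $-p$. Then $\hat\Phi_t=0$ and $\|\nabla\hat\Phi+e_n\|_{C^{k-1,\alpha}}\le Cr^\alpha$. For a small fixed $r$ and small $\e_*$, Theorem \ref{local} applies with flatness $\e/(ra)$. It gives
\begin{equation}\label{hbound}
|\partial_t^jD^ih|\le C\e(1+u^{k+\alpha-i-j}),\qquad i+2j\le k+1,
\end{equation}
at the points of $\Omega_t$ within distance $r/8$ of $\Gamma_t$.

Following $Y$ backward shows that these include all points of $\Omega_t$ with $p\le c$, for some fixed $c>0$. On $\{p\ge c/2\}$, equation \eqref{heq} is uniformly parabolic and $|h|\le\e$. So \eqref{hbound} holds in all of $\Omega_t$.

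2. The function $s\mapsto u(Y_s(y),t)$ vanishes for $s\le-\e$ and is positive for $s>\e$. Where it is positive, its derivative is $1+O(\e)$. This defines $S$, and shows that $u\ge c\,\mathrm{dist}(\cdot,\Gamma_t)$ in $\Omega_t$.

For small $\eta>0$, the level sets $\{u=\eta\}$ are graphs over $\Ga$ with Lipschitz constant $O(\e)$, and they converge to the graph of $S$. Thus $\Omega_t$ is a uniformly Lipschitz domain. Integrating the bound $|D^{k+1}h|\le C\e\,\mathrm{dist}(\cdot,\Gamma_t)^{\alpha-1}$ gives the $C^{k,\alpha}$ estimate. Since $\nabla u=\nabla p+O(\e)$, the rest of (i) follows from the implicit function theorem.

Finally, $p=-h$ on $\Gamma_t$. Hence $p\le\sup_{\Omega_t}|h|$ outside $\Omega_t$, which gives the formula for $\omega(t)$.
\end{proof}

The threshold $\e_*$ depends on $k$. A change of frame removes this dependence.

\begin{prop}\label{smooth}
If $\Phi\in C^\infty$, there is $T$ such that $\Gamma(u)\cap\{t>T\}$ is a smooth hypersurface and $u$ is smooth up to it.
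\end{prop}

\begin{proof}
Choose $T$ so that Proposition \ref{reg} applies for $t\ge T$ with $k=1$, $\alpha=\frac12$, $\tau=1$, and with $\omega(T-1)$ small. Since $h_t$ is bounded, the argument of step 2 above shows that $\{u>0\}$ is a Lipschitz domain in space-time for $t>T$.

Take a point of $\Gamma(u)$ with $t>T$ and move it to the origin. Theorem \ref{local}(i) gives an affine $W$ such that $u$ is $Cr^{3/2}$-close to $U=W-\Phi$ in $B_r$ for small $r$. Moreover $U(0)=0$, $\cP[U](0)=0$ and $\nabla U(0)\ne0$. With $\xi=\nabla W$, the second identity reads $U_t(0)=\xi\cdot\nabla U(0)$. Set
$$
\tilde u(x,t)=u(x-t\xi,t),\qquad\tilde\Phi(x,t)=-U(x-t\xi,t).
$$
Then $\nabla\tilde\Phi=\nabla\Phi(x-t\xi)-\xi$, so $\tilde u$ is a solution with potential $\tilde\Phi$. Also $\tilde\Phi_t(0)=0$.

Fix any $k$. Apply \eqref{scale} with $a=|\nabla U(0)|$, $Oe_n=\nabla U(0)/a$ and small $r$. The rescaled solution is $\e$-close to $-\hat\Phi$ with $\e=Cr^{1/2}$, while
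$$
\|\nabla\hat\Phi+e_n\|_{C^{k-1,1/2}}+\|\hat\Phi_t\|_{C^{k-1,1/2}}\le C_kr .
$$
So Theorem \ref{local} applies once $r$ is small. Hence all derivatives of $u$ of order at most $k/2$ are bounded in $\{u>0\}$ near the origin. As $k$ and the point were arbitrary, $u$ is smooth up to $\Gamma(u)$. Since $\nabla u\neq0$ there, $\Gamma(u)$ is smooth.
\end{proof}

\subsection{The Sharp Rate}

Define
$$
\langle f,g\rangle=\sigma\int_{\Om}p^{\sigma-1}fg,\qquad\|f\|^2=\langle f,f\rangle,\qquad\cE(f,g)=\int_{\Om}p^\sigma\nabla f\cdot\nabla g .
$$
Let $\cV$ be the completion of $C^1(\overline{\Om})$ under $\|f\|_\cV^2=\|f\|^2+\cE(f,f)$. Put $\beta=\min(\sigma,1)/2$. Integrating $\nabla\cdot(p^{\sigma-\beta}f^2\nabla p)$ over $\Om$, and using $\nabla p\neq0$ on $\Ga$, gives
$$
\int_{\Om}p^{\sigma-1-\beta}f^2\le C\|f\|_\cV^2 .
$$
With Rellich's theorem in the interior, this shows that $\cV$ embeds compactly in the weighted $L^2$ space. So $\cE$ has discrete spectrum, and its kernel consists of the constants because $\Om$ is connected. Therefore $\lambda_1>0$.

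Let $E$ be the finite-dimensional eigenspace of $\lambda_1$, let $\Pi$ be the orthogonal projection onto $E$, and let $\lambda_2>\lambda_1$ be the next eigenvalue. Elements of $E$ are $C^2$ in $\Om$ and solve $-L\psi=\lambda_1\psi$.

Every point of $\Om$ lies within $C\eta$ of a ball of radius $\eta$ on which $p\ge c\eta$. Hence, for small $\eta$,
\begin{equation}\label{interp}
\sup|f|\le C\eta\sup|\nabla f|+C\eta^{-(n+\sigma)/2}\|f\| .
\end{equation}

\begin{lemma}[Linearization]\label{pull}
In the setting of Proposition \ref{reg} with $k=1$ and $\alpha=\frac12$, and for small $\e_*$, the map $\Psi(x,t)=Y_{h(x,t)}(x)$ is a diffeomorphism of $\Omega_t$ onto $\Om$. Define $H$ by $H(\Psi(x,t),t)=h(x,t)$. Then
\begin{gather}
\sup|H(\cdot,t)|=\omega(t),\qquad|\nabla H|+|H_t|\le C\e,\qquad S(\cdot,t)=-H(\cdot,t)\ \text{ on }\Ga,\label{H1}\\
|\langle H_t,\varphi\rangle+\cE(H,\varphi)|\le C\e^2\|\varphi\|_\cV\quad\text{for }\varphi\in\cV,\label{H2}\\
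|\langle H,1\rangle|\le C\e^{1+\beta}.\label{H3}
\end{gather}
\end{lemma}

\begin{proof}
1. We have $|\Psi-x|+|D\Psi-I|+|\Psi_t|\le C\e$. On $\Omega_t\cap\{p\le s_0\}$ we have $p\circ\Psi=p+h=u$. So $u/(p\circ\Psi)=1+O(\e)$ throughout $\Omega_t$. Thus $\Psi(\cdot,t)$ is a proper local diffeomorphism into the connected set $\Om$, and hence a covering. By the monotonicity of $u$ along flow lines, points near $\Ga$ have exactly one preimage. So $\Psi(\cdot,t)$ is a diffeomorphism, it is $C^1$ up to the boundary, and \eqref{H1} follows.

2. Let $\varphi\in C^1(\overline{\Om})$. Multiply \eqref{heq} by $\varphi\circ\Psi$, integrate over $\{u(\cdot,t)>\eta\}$, and let $\eta\to0$. The boundary term is $O(\eta^\sigma)$, so
$$
\int_{\Omega_t}\sigma u^{\sigma-1}h_t\,\varphi\circ\Psi+u^\sigma\nabla h\cdot\nabla(\varphi\circ\Psi)=0 .
$$
Here $h_t=H_t\circ\Psi+O(\e^2)$. After changing variables by $\Psi$, the weights, the Jacobian and the gradients change by factors $1+O(\e)$. Together with \eqref{H1}, this gives \eqref{H2}.

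3. On $\{p>2\e\}$ we have $|H-h|\le C\e^2$, and so
$$
|u^\sigma-p^\sigma-\sigma p^{\sigma-1}H|\le C\e^2p^{\sigma-2}\le C\e^{1+\beta}p^{\sigma-1-\beta}.
$$
The right side is integrable. The set $\{p\le2\e\}$ contributes $O(\e^{1+\sigma})$ to each of $\int u^\sigma$, $\int p_+^\sigma$ and $\langle H,1\rangle$. Now \eqref{H3} follows from $\int u^\sigma=\int p_+^\sigma$.
\end{proof}

\begin{thm}\label{rate}
For $0<\tau\le1$ there are $\e_\tau,C_\tau,\kappa>0$ such that the following holds if $\e:=\omega(0)\le\e_\tau$. We have $\omega(t)\le C_\tau\e e^{-\lambda_1t}$ for all $t\ge0$, and there is $\psi\in E\cap C^1(\overline{\Om})$ with
\begin{equation}\label{profile}
\|\psi-e^{\lambda_1\tau}\Pi H(\tau)\|\le C_\tau\e^2,\qquad\sup_{\Om}|e^{\lambda_1t}H(\cdot,t)-\psi|\le C_\tau e^{-\kappa t}\quad(t\ge\tau).
\end{equation}
\end{thm}

\begin{proof}
1. Let $M=M(T)=\sup_{t\le T}e^{\lambda_1t}\omega(t)$. Monotonicity of $\omega$ gives $M(T)\le M(T+s)\le e^{\lambda_1s}M(T)$, so $M$ is continuous. Let $\bar H$ be the weighted mean of $H$, and put $y=\|H-\bar H\|^2$. Taking $\varphi=H-\bar H$ in \eqref{H2}, we get
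$$
y'+2\lambda_1y\le C\omega(t-\tau)^3\le CM^3e^{-3\lambda_1t}\qquad\text{for }\tau\le t\le T .
$$
Also $y(\tau)\le C\e^2$. With \eqref{H3}, and as long as $M\le1$, this gives $e^{\lambda_1t}\|H\|\le C(\e+M^{1+\beta})$. By \eqref{interp} and \eqref{H1},
$$
e^{\lambda_1t}\omega(t)\le C\eta M+C_\eta(\e+M^{1+\beta}).
$$
For $t\le\tau$ the left side is at most $e^{\lambda_1}\e$. Fixing $\eta$ small, we obtain $M\le C(\e+M^{1+\beta})$. Since $M(0)=\e$ is small, continuity gives $M(T)\le2C\e$ for all $T$.

2. Taking $\varphi\in E$ in \eqref{H2} gives
$$
\Big\|\frac d{dt}\big(e^{\lambda_1t}\Pi H\big)\Big\|\le C\e^2e^{-\lambda_1t}.
$$
So $e^{\lambda_1t}\Pi H$ converges exponentially to some $\psi\in E$, and the first bound in \eqref{profile} holds. For $H^\perp=H-\bar H-\Pi H$, the choice $\varphi=H^\perp$ gives
$$
\frac d{dt}\|H^\perp\|^2+2\lambda_2\|H^\perp\|^2\le Ce^{-3\lambda_1t}.
$$
Together with \eqref{H3}, this shows that $\|e^{\lambda_1t}H-\psi\|$ decays exponentially. The functions $e^{\lambda_1t}H$ are uniformly Lipschitz, and hence so is $\psi$. Now \eqref{interp}, with $\eta$ a small power of $e^{-t}$, gives the second bound in \eqref{profile}.

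Finally, $e^{\lambda_1t}h$ is bounded in $C^{1,1/2}(\overline{\Omega_t})$ and tends to $\psi$ locally uniformly in $\Om$. Hence $\psi\in C^{1,1/2}(\overline{\Om})$.
\end{proof}

\begin{proof}[Proof of parts (a) and (c)]
By Lemma \ref{enter}, Theorem \ref{rate} applies after a shift in time. So $\omega(t)\le Ce^{-\lambda_1t}$, and (c) follows from Propositions \ref{reg} and \ref{smooth}.

Extend $\psi$ to a function in $C^1_c(\R^n)$, and assume $\kappa\le\lambda_1$. Since $|\Psi-x|\le Ce^{-\lambda_1t}$, the second bound in \eqref{profile} gives
$$
|u-p-e^{-\lambda_1t}\psi|\le Ke^{-(\lambda_1+\kappa)t}\quad\text{on }\overline{\Omega_t}.
$$
For large $t$, the function $p+e^{-\lambda_1t}\psi$ increases along the flow lines in $\{|p|\le s_0\}$ and is negative on $\{p<-s_0\}$. By Proposition \ref{reg}(ii) it is therefore at most $Ke^{-(\lambda_1+\kappa)t}$ outside $\Omega_t$. This proves the two-sided bound.

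The free boundary consists of the points $x=Y_{S(y,t)}(y)$, and $e^{\lambda_1t}S\to-\psi$ uniformly on $\Ga$. Both $|x-y|$ and $\mathrm{dist}(x,\Ga)$ equal $(1+o(1))|S(y,t)|/|\nabla\Phi(y)|$, uniformly in $y$. This gives \eqref{limit}.
\end{proof}

\subsection{Optimality}

Call $\psi|_{\Om}$ the \emph{profile} of the solution. Part (b) follows from the next two lemmas.

\begin{lemma}\label{dense}
Positive multiples of profiles of solutions with equilibrium $u_\infty$ are dense in $E$. In particular $E\subset C^1(\overline{\Om})$.
\end{lemma}

\begin{proof}
Let $\psi_1\in E$. The space $\Pi C_c^\infty(\Om)$ is dense in $E$, hence equal to it. So $\psi_1=\Pi\varphi$ for some $\varphi\in C^\infty_c(\Om)$. Take
$$
u_0=(p+\e\varphi+c)_+,
$$
where the constant $c$, with $|c|\le\e\sup|\varphi|$, is chosen so that $u_0$ has the mass of $u_\infty$. For a large $N=N(\varphi)$ and small $\e$, the functions $p+\e\varphi+c\pm N\e t$ satisfy $\pm\cP>0$ for $t\le1$. Lemma \ref{comp} gives $|h(\cdot,\tau)-\e\varphi-c|\le N\e\tau$ on $\Omega_\tau$.

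Since $\Pi c=0$ and $|\Psi-x|\le C\e$, we get $\|\Pi H(\tau)-\e\psi_1\|\le C\e(\tau+\e)$, with $C$ independent of $\tau$. By \eqref{profile}, the profile $\psi$ satisfies
$$
\|\e^{-1}\psi-\psi_1\|\le C\tau+C_\tau\e .
$$
Choose $\tau$ small, and then $\e$ small. The last assertion follows because profiles are $C^1$ up to the boundary and span $E$.
\end{proof}

The next proof uses a frequency function in the manner of Almgren; compare \cite{GL}. We also use the classical unique continuation theorem \cite{Ar}: a solution of $\Delta\psi+b\cdot\nabla\psi+c\psi=0$, with locally bounded coefficients in a connected open set, vanishes identically if it vanishes on a nonempty open subset.

\begin{lemma}\label{ucp}
If $\psi\in E$ vanishes on $\Ga$, then $\psi\equiv0$.
\end{lemma}

\begin{proof}
Let $\psi\not\equiv0$. For small $r>0$, put $A_r=\{0<p<r\}$, $\Sigma_r=\{p=r\}$ and $\nu=\nabla p/|\nabla p|$. Define
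$$
a=\int_{\Sigma_r}\psi^2|\nabla p|,\qquad b=\int_{\Sigma_r}\psi\psi_\nu,\qquad J=\int_{A_r}p^\sigma|\nabla\psi|^2,\qquad M=\int_{A_r}p^{\sigma-1}\psi^2 .
$$
Since $\psi\in C^1(\overline{\Om})$, vector fields carrying the factor $p^\sigma$ produce no terms on $\Ga$ below.

1. The divergence theorem for $\psi^2\nabla p$, $p^\sigma\psi\nabla\psi$ and $p^\sigma\psi^2X$ gives, respectively,
\begin{equation}\label{freq1}
a'=2b+O(a),\qquad r^\sigma b=J-\lambda_1\sigma M,\qquad M\le C(r^\sigma a+rJ).
\end{equation}
It follows that $r^\sigma b\le J\le Cr^\sigma(|b|+a)$ for small $r$.

2. The field $Z=p^\sigma\big(|\nabla\psi|^2X-2(X\cdot\nabla\psi)\nabla\psi\big)$ satisfies, in $A_r$,
\begin{align*}
\nabla\cdot Z&=\sigma p^{\sigma-1}|\nabla\psi|^2+2\lambda_1\sigma p^{\sigma-1}\psi\,X\cdot\nabla\psi+O(p^\sigma|\nabla\psi|^2)\\
&\ge(\sigma-r)p^{\sigma-1}|\nabla\psi|^2-Cr^{-1}p^{\sigma-1}\psi^2-Cp^\sigma|\nabla\psi|^2 .
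\end{align*}
Integrating over $A_r$, and using $p<r$ and \eqref{freq1}, we get
$$
J'-2r^\sigma\int_{\Sigma_r}\frac{\psi_\nu^2}{|\nabla p|}=\int_{\Sigma_r}Z\cdot\nu\ge\frac\sigma rJ-CJ-Cr^{\sigma-1}a .
$$
We also have $M'\le Cr^{\sigma-1}a$ and $b^2\le a\int_{\Sigma_r}\psi_\nu^2/|\nabla p|$. Differentiating the middle identity in \eqref{freq1} therefore yields, where $a>0$,
$$
b'\ge2b^2/a-C|b|-Ca/r .
$$
So $N=b/a$ satisfies $N'\ge-C|N|-C/r$.

3. By interior unique continuation, $a(r_0)>0$ for some small $r_0$. Let $(r_1,r_0]$ be the maximal interval on which $a>0$. Gronwall's inequality, applied to $N_+$ backward from $r_0$, gives $N\le C(1+|\log r|)$ there. Hence $(\log a)'\le C(1+|\log r|)$, which is integrable at $0$. So $a$ is bounded below by a positive constant on $(r_1,r_0]$. It follows that $r_1=0$ and $\int_{\Ga}\psi^2|\nabla p|>0$.
\end{proof}

\subsection{Convex Potentials}

The next lemma is the Bochner computation behind the entropy method \cite{CJMTU,O}. We include it because $\Phi$ is only $C^2$.

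\begin{lemma}\label{bochner}
Suppose that $D^2\Phi\ge k_0I$ on $\Om$. If $\psi\in C^1(\overline{\Om})\cap C^2(\Om)$ is nonconstant and $-L\psi=\lambda\psi$, then $\lambda\ge k_0$.
\end{lemma}

\begin{proof}
Since $\Delta\psi\in C^1(\Om)$, we have $\psi\in W^{3,2}_{loc}$. Interior estimates on balls of radius comparable to $p$ give $p|D^2\psi|\le C$. Put $w=p^{\sigma+1}/(\sigma+1)$. Differentiating the equation and multiplying by $p^\sigma\nabla\psi$ gives
$$
\lambda p^\sigma|\nabla\psi|^2=p^\sigma D^2\Phi\nabla\psi\cdot\nabla\psi+w\big(\gamma(\Delta\psi)^2+|D^2\psi|^2\big)-\nabla\cdot\big(w(\gamma\Delta\psi\nabla\psi+D^2\psi\nabla\psi)\big).
$$
Integrate over $\{p>r\}$. The boundary term is $O(r^\sigma)$, so letting $r\to0$ gives $\lambda\cE(\psi,\psi)\ge k_0\cE(\psi,\psi)$.
\end{proof}

\begin{proof}[Proof of part (d)]
Lemmas \ref{dense} and \ref{bochner} give $\lambda_1\ge k_0$. If $\Phi\in C^{2,\alpha}_{loc}$, then by (c)
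$$
D^2u=-D^2\Phi+O(e^{-\lambda_1t})\le-\tfrac{k_0}2I\quad\text{on }\overline{\Omega_t}
$$
for large $t$. Since $u=0$ and $\nabla u\ne0$ on $\Gamma_t$, the second fundamental form of $\Gamma_t$ is positive definite. By Lemma \ref{pull}, $\Omega_t$ is connected. A bounded connected $C^2$ domain with this property is strictly convex, and $u(\cdot,t)$ is then strictly concave in it.
\end{proof}

\begin{proof}[Proof of part (e)]
1. Fix $R\ge4$ with $\gamma\pi^2<2R^2$. Let $f$ be smooth and convex, zero on $[-R,R]$ and positive elsewhere. Take
$$
\Phi=f(x_1)+x_2^2/2,\qquad C_0=1/2 .
$$
Then (A) holds. In the strip $|x_1|\le R$ we have $p=(1-x_2^2)/2$, so $\Ga$ contains the segment $[-R,R]\times\{1\}$. The Lipschitz test function $\sin(\pi x_1/R)\mathbf 1_{\{|x_1|<R\}}$ gives $\lambda_1\le\gamma\pi^2/(2R^2)<1$.

Let $0\ne\psi\in E$. For $0<b<1$ and $|x_1|<R-1$, put
$$
g_b(x)=\psi(x_1+b,x_2)+\psi(x_1-b,x_2)-2\psi(x_1,x_2).
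$$
This function is $C^1$ up to $x_2=\pm1$ and solves $-Lg_b=\lambda_1g_b$. We claim that $g_b(x_1,1)\ne0$ for some $b$ and $x_1$. Suppose not.

2. We use a Holmgren-type argument; compare \cite{BG}. Fix $b$, and put $s=1-x_2\in[0,1]$, so that $p=s(2-s)/2$. For $\chi\in C_c^\infty(-3,3)$ let $F_\chi(s)=\int g_b(x_1,1-s)\chi(x_1)\,dx_1$. Then $F_\chi(0)=0$, $F_\chi'$ is bounded, and
$$
(p^\sigma F_\chi')'=-p^\sigma F_{\chi''}-\lambda_1\sigma p^{\sigma-1}F_\chi .
$$
Since $p$ is increasing and comparable to $s$, we get $|F_\chi'(s)|\le\int_0^s|F_{\chi''}|+C\sup_{[0,s]}|F_\chi|$. Gronwall's inequality gives $|F_\chi(s)|\le C\int_0^s\int_0^{s'}|F_{\chi''}|$. Iterating $N$ times,
$$
|F_\chi(s)|\le\frac{C^Ns^{2N}}{(2N)!}\,\|\chi^{(2N)}\|_{L^1}\sup|g_b| .
$$
Let $\vartheta\in C_c^\infty(-1,1)$ be an even probability density. Let $\chi_N$ be the $2N$-fold convolution of $N\vartheta(N\,\cdot)$, translated to a point $y\in(-1,1)$. It is supported in $(-3,3)$ and has variance $O(1/N)$. Moreover $\|\chi_N^{(2N)}\|_{L^1}\le(N\|\vartheta'\|_{L^1})^{2N}$. Hence
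$$
F_{\chi_N}(s)\to g_b(y,1-s)\qquad\text{and}\qquad|F_{\chi_N}(s)|\le(C's)^{2N}\sup|g_b| .
$$
So $g_b$ vanishes for $|x_1|<1$ and small $s$. By interior unique continuation it vanishes for all $|x_1|<R-1$.

3. Since $b$ was arbitrary, $\psi=a_0(x_2)+x_1a_1(x_2)$ for $|x_1|<R-1$. Each $a_i\in C^1[-1,1]$ solves the one-dimensional eigenvalue equation for the potential $x_2^2/2$, with eigenvalue $\lambda_1\in(0,1)$. By Lemma \ref{bochner} each $a_i$ is constant, hence zero. Unique continuation gives $\psi\equiv0$. This contradiction proves the claim.

4. Replacing $\psi$ by $-\psi$ if necessary, we have $g_b(x_1,1)>0$ for some $b$ and $x_1$. This is an open condition on $\psi\in E$, invariant under positive multiples. By Lemma \ref{dense} we may therefore take $\psi$ to be the profile of a solution. Let $0<\eta<g_b(x_1,1)/2$. By part (a), for all large $t$ the two points
$$
\big(x_1\pm b,\ 1+e^{-\lambda_1t}(\psi(x_1\pm b,1)-\eta)\big)
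$$
lie in $\Omega_t$, while their midpoint does not.
\end{proof}

\end{document}
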